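\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{openquestion}{Open question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathcal S^{d-1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dK}{d_{\mathsf K}}
\newcommand{\dH}{d_{\mathsf H}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial-time estimation of the level sets of\\ Tukey's halfspace depth for log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

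\begin{document}
\maketitle

\begin{abstract}
The level sets of Tukey's halfspace depth can be estimated from a sample whose size is linear in the dimension $d$, but the usual estimators take time exponential in $d$. We prove that for every fixed $\eps>0$, the depth function of an arbitrary log-concave distribution can be estimated within $\eps$, uniformly on $\R^d$, with sample size and running time polynomial in $d$. No symmetry is assumed. The estimated level sets are convex and have semidefinite descriptions of polynomial size. The proof rests on a structure theorem for log-concave measures: the directions can be covered by polynomially many convex cells, on each of which the law of the projection is nearly constant. We also show that for statistical query algorithms, the degree of the polynomial must grow at least like $\eps^{-2/3}$.
\end{abstract}

\section{Preliminaries and notation}

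\subsection{Preliminary}

The halfspace depth of a point, introduced by Tukey \cite{Tukey}, is the smallest probability of a closed halfspace that contains it. Its upper level sets serve as multivariate quantiles, and they are the floating bodies of convex geometry \cite{NSW}. Statistically, they are well behaved. Halfspaces have Vapnik--Chervonenkis dimension $d+1$, so $O(d/\eps^2)$ observations determine the depth function within $\eps$. Brunel \cite{Brunel} proved that, under local assumptions, the empirical level sets concentrate around the population ones at the rate $n^{-1/2}$ in Hausdorff distance.

The obstacle in high dimension is computational. Finding the depth of one point in a data set is NP-hard \cite{JP}. The standard remedy is to examine finitely many random directions \cite{CN}. For level sets, this was analyzed in \cite{Brunel}, with about $n^{d-1}\log n$ directions and under the assumption that the directional quantiles are subadditive. Briend, Lugosi and Oliveira \cite{BLO} then showed that, for log-concave data, exponentially many random directions are needed at points of intermediate depth.

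Log-concave measures are the natural class in which to look for something better. Their depth has been studied in detail (see \cite{BGP,Pafis} and the references there), and it is asked in \cite{Brunel} whether their quantiles are subadditive. For \emph{symmetric} log-concave measures and levels at most $1/2$, they are \cite{MR,Bobkov}. Testing membership in a level set is then a convex problem, and Anderson and Rademacher \cite{AR} obtained efficient algorithms in that case. Without symmetry, subadditivity already fails for the uniform distribution on a triangle \cite{NSW}, and one has to minimize a nonconvex function on the sphere. To our knowledge, no subexponential algorithm was known for general log-concave distributions, even at constant accuracy.

In this work, we give a polynomial-time approximation scheme for all of them. For each fixed accuracy, a single computation on an i.i.d.\ sample produces the depth function, all its level sets and a point of nearly maximal depth (Theorem \ref{ThmMain}). The degree of the polynomial depends on the accuracy, and Theorem \ref{ThmSQ} shows that this cannot be avoided in the statistical query model.

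What replaces subadditivity is a property of the family of all projections $\ip uX$ of an isotropic log-concave vector $X$. Klartag's central limit theorem \cite{KlartagCLT} says that most of them are nearly Gaussian. This is not enough for the depth, which is an infimum and may be attained in an exceptional direction. Theorem \ref{ThmStructure} deals with every direction. It provides an explicit seminorm, built from the cumulants of $X$, that controls the law of $\ip uX$ and in which the unit ball has polynomial covering numbers. On each cell of such a covering, the minimization that defines the depth becomes a convex program.

Several ideas come from earlier work. Nets combined with convex programs were used for operator norms in \cite{BH}, and Gaussian contractions of tensors in \cite{MSS}. Our covering argument is the usual proof of the dual Sudakov inequality \cite{PT}. Moment matching for log-concave laws appears in \cite{KM}. In \cite{KS}, the Poincar\'e inequality is used to certify upper bounds on directional moments, up to factors that do not tend to one. The lower bound follows the hidden direction method of \cite{DKS}.

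We also need two dimension-free variance bounds, Lemmas \ref{LemQuad} and \ref{LemPoly}, for which we claim no credit. The first is due to Letwin \cite{Letwin}, following Chen and Klartag \cite{CK}. The second, with the use of Appell polynomials, follows Song and Zhang \cite{SZ}. These three recent preprints are cited from memory, so we include complete proofs that rely only on older published results. Up to constants, both lemmas are consequences of the dimension-free Poincar\'e inequality conjectured in \cite{KLS}, which we do not use.

Throughout, $d\ge2$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|_\op$ for the operator norm, $\B$ for the closed unit ball of $\R^d$ and $\Sph$ for its boundary. The support function of a compact convex set $C$ is $h_C(x)=\max_{u\in C}\ip ux$. The Hausdorff distance is $\dH$, and $\dK(Y,Y')=\sup_t|\PP[Y\ge t]-\PP[Y'\ge t]|$ is the Kolmogorov distance. The letters $Z$ and $g$ denote a standard Gaussian variable in $\R$ and a standard Gaussian vector in $\R^d$, independent of everything else. Running times count arithmetic operations, comparisons, square roots and Gaussian draws.

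Section \ref{SecStructure} contains the structure theorem. The estimator and the lower bound are presented in Section \ref{SecMain}, and all proofs are in Section \ref{SecProofs}.

\subsection{Definitions}

Let $X$ have distribution $\mu$ on $\R^d$. The Tukey depth, its level sets and its largest value are
$$D_\mu(x)=\inf_{u\in\Sph}\PP[\ip uX\ge\ip ux],\qquad G_\alpha=\{x:D_\mu(x)\ge\alpha\},\qquad \alpha^*=\max_x D_\mu(x).$$
We call $\mu$, or $X$, \emph{log-concave} if it has a log-concave density, and \emph{isotropic} if it has mean $0$ and covariance $I$. For log-concave $\mu$, one has $1/e\le\alpha^*\le1/2$ \cite{LV}.

The \emph{cumulant tensors} of a log-concave vector are $\kappa_j=\nabla^j\Lambda(0)$, where $\Lambda(\theta)=\log\E e^{\ip\theta X}$. Thus $\ip{\kappa_j}{u^{\otimes j}}$ is the $j$-th cumulant of $\ip uX$. Let $T$ be a symmetric tensor of order $j$. If $A$ is a tensor of order $a<j$, we denote by $T[A]$ the tensor of order $j-a$ obtained by contracting $T$ with $A$, and we set
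$$\|T\|_{(a)}=\max_{|A|=1}|T[A]|.$$
This is the operator norm of $T$ written as a $d^a\times d^{j-a}$ matrix. In particular $\|T\|_{(a)}=\|T\|_{(j-a)}\le|T|$.

It is convenient to extend the family of projections from the sphere to the ball by
$$Y_u=\ip uX+\sqrt{1-|u|^2}\,Z,\qquad u\in\B.$$
If $X$ is log-concave, so is $Y_u$, and for $j\ge3$ its $j$-th cumulant is $\ip{\kappa_j}{u^{\otimes j}}$.

A \emph{spectrahedron of size $p$} is a set of the form $\{y:A_0+\sum_l y_lA_l\succeq0\}$, where the $A_l$ are symmetric $p\times p$ matrices.

\section{Tukey depth and the projections of a log-concave measure}\label{SecStructure}

Our starting point is that directions can be treated in groups, provided that each group is convex and its projections have nearly the same law.

\begin{lemma}\label{LemCells}
Let $C_1,\dots,C_M\subseteq\B$ be nonempty compact convex sets whose union contains $\Sph$, and let $S_1,\dots,S_M:\R\to[0,1]$ be nonincreasing. Suppose that every $u\in C_i$ is the midpoint of two unit vectors $u_+,u_-$, possibly equal, such that
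$$\sup_t\big|\PP[\ip{u_\pm}X\ge t]-S_i(t)\big|\le\eta .$$
Then $\big|\min_iS_i(h_{C_i}(x))-D_\mu(x)\big|\le\eta$ for all $x\in\R^d$.
\end{lemma}

Thus $M$ convex programs suffice to approximate the depth of any point. Covering the sphere by small Euclidean balls would make $M$ exponential in $d$. The next theorem shows that much larger cells can be used.

\begin{theorem}\label{ThmStructure}
For every $\eps>0$, there are an integer $k\ge3$ and positive numbers $\delta,K,c$, depending only on $\eps$, with the following properties. Let $X$ be isotropic and log-concave in $\R^d$, and set
$$N(z)=\max_{3\le j\le k}\|\kappa_j[z]\|_{(1)},\qquad z\in\R^d.$$
\begin{enumerate}
\item[(i)] If $u,v\in\B$ and $N(u-v)\le\delta$, then $\dK(Y_u,Y_v)\le\eps$.
\item[(ii)] $N(z)\le K|z|$ for all $z$, and $\PP[N(g)\ge2K\sqrt{k\log d}]\le d^{-k}$.
\item[(iii)] The ball $\B$ is a union of at most $d^c$ compact convex sets such that $\dK(Y_u,Y_v)\le\eps$ whenever $u$ and $v$ belong to the same set.
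\end{enumerate}
\end{theorem}

\begin{remark}
If $X$ has independent coordinates, then $N$ is a weighted $\ell_\infty$ seminorm. In that case (i) is the familiar fact that a projection is governed by its few large coefficients, the other ones contributing a Gaussian term. The theorem says that every log-concave measure carries a seminorm that plays the same role and, by (ii), is as small on Gaussian vectors as the $\ell_\infty$ norm.

Taking $v=0$, we obtain an explicit sufficient condition, $N(u)\le\delta$, for $\ip uX$ to be nearly Gaussian. By (ii), it holds for most unit vectors when $d$ is large, which is the qualitative form of the theorem of \cite{KlartagCLT}.
\end{remark}

\section{Estimation of the level sets in polynomial time}\label{SecMain}

Fix an accuracy $\eps\in(0,1/2)$ and a failure probability $\beta\in(0,1/2)$. The estimator uses three independent samples of size $n$ from $\mu$. The parameters $k,\delta,K,d_0$ below depend only on $\eps$ and are specified in the proof.

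\begin{enumerate}
\item \emph{Standardization.} Apply to all data, and to all later query points, an affine map that gives the first sample mean $0$ and covariance $I$.

\item \emph{Seminorm.} Compute the empirical cumulant tensors $\hat\kappa_3,\dots,\hat\kappa_k$ of the second sample, and set $\hat N(z)=\max_{3\le j\le k}\|\hat\kappa_j[z]\|_{(1)}$.

\item \emph{Cells.} If $d\ge d_0$, let
$$\lambda=\frac{2K\sqrt{k\log d}}\delta,\qquad M=\Big\lceil2d^{2kK^2/\delta^2}\big(d\log(3K/\delta)+\log(5/\beta)\big)\Big\rceil,$$
and draw independent standard Gaussian vectors $g_1,\dots,g_M$. For each $i$, find $w_i\in\B$ that minimizes the convex function $w\mapsto\hat N(w-g_i/\lambda)$ on $\B$ up to an additive error $\delta$, and set
$$C_i=\{u\in\B:\hat N(u-w_i)\le5\delta\}.$$
If $d<d_0$, let $\rho=(\delta/(3K))^2$, take unit vectors $w_1,\dots,w_M$ forming a $\rho$-net of $\Sph$, with $M$ bounded in terms of $\eps$, and set $C_i=\{u\in\B:|u-w_i|\le\rho\}$.

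\item \emph{Tails.} Let $X_1,\dots,X_n$ be the third sample and $Z_1,\dots,Z_n$ independent copies of $Z$. Set
$$\hat S_i(t)=\frac1n\#\Big\{l:\ip{w_i}{X_l}+\sqrt{1-|w_i|^2}\,Z_l\ge t\Big\}.$$
\end{enumerate}
The estimated depth and its level sets are
$$\tilde D(x)=\min_{1\le i\le M}\hat S_i\big(h_{C_i}(x)\big),\qquad\tilde G_\alpha=\{x:\tilde D(x)\ge\alpha\}.$$
For $\alpha\in(0,1]$, let $\hat q_i(\alpha)=\max\{t:\hat S_i(t)\ge\alpha\}$, which is an empirical quantile. Then
\begin{equation}\label{EqLevel}
\tilde G_\alpha=\{x:\ip ux\le\hat q_i(\alpha)\text{ for all }u\in C_i\text{ and all }i\le M\}.
\end{equation}
In the polyhedral estimator of \cite{Brunel}, each empirical quantile gives one linear constraint. Here, it gives a whole convex family of them.

\begin{theorem}\label{ThmMain}
For every $\eps\in(0,1/2)$, there are constants $c,c'$ such that the following holds for all $d\ge2$, all $\beta\in(0,1/2)$ and every log-concave probability measure $\mu$ on $\R^d$. If $n=\lceil d^c/\beta\rceil$, then with probability at least $1-\beta$:
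\begin{enumerate}
\item[(i)] $\sup_{x\in\R^d}|\tilde D(x)-D_\mu(x)|\le\eps$. In particular, $G_{\alpha+\eps}\subseteq\tilde G_\alpha\subseteq G_{\alpha-\eps}$ for all $\alpha$.
\item[(ii)] The construction takes time at most $(d/\beta)^{c'}$. So does the evaluation of $\tilde D$ within $\eps$ at any given point.
\item[(iii)] For each $\alpha\in(0,1]$, the set $\tilde G_\alpha$ is convex, and it is a linear image of a spectrahedron of size at most $(d/\beta)^{c'}$.
\item[(iv)] A point $\tilde x$ with $D_\mu(\tilde x)\ge\alpha^*-\eps$ can be computed in time at most $(d/\beta)^{c'}$.
\end{enumerate}
\end{theorem}

The algorithm needs no information on $\mu$ other than the sample. Part (i) yields a Hausdorff bound whose constant does not depend on the dimension.

\begin{corollary}\label{CorHaus}
Let $\Sigma$ be the covariance matrix of $\mu$ and let $a\ge2\eps$. On the event of Theorem \ref{ThmMain},
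$$\dH(\tilde G_\alpha,G_\alpha)\le6\,a^{-5/2}\,\|\Sigma\|_\op^{1/2}\,\eps\qquad\text{for all }\alpha\in[a,\alpha^*-a].$$
\end{corollary}

\begin{remark}
No choice of finitely many directions could give such a result with a polytope. The level sets of the standard Gaussian measure are balls, and a polytope that approximates a ball within a constant factor has exponentially many facets.
\end{remark}

One may ask whether the running time can be polynomial in $1/\eps$ as well. We answer this in the statistical query model. There, an algorithm has access to $\mu$ only by submitting measurable functions $\psi:\R^d\to[-1,1]$. For each of them, it receives an arbitrary number within $\tau$ of $\int\psi\dd\mu$, where $\tau$ is called the tolerance. An empirical mean needs about $\tau^{-2}$ observations to provide such an answer.

\begin{theorem}\label{ThmSQ}
Let $m\ge1$ and $d\ge16$ be integers. Suppose that a statistical query algorithm with tolerance $d^{-m/4}$ estimates $D_\mu(0)$ within $10^{-5}m^{-3/2}$, with probability at least $2/3$, for every isotropic log-concave $\mu$ on $\R^d$. Then, in the worst case, it makes at least $\frac1{16}d^{-m/2}\lfloor e^{\sqrt d/4}\rfloor$ queries.
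\end{theorem}

Hence, for fixed small $\eps$ and large $d$, accuracy $\eps$ requires either $e^{\Omega(\sqrt d)}$ queries or a tolerance $d^{-\Omega(\eps^{-2/3})}$. In this model, polynomial cost is out of reach at the parametric rate attained by the empirical level sets.

\begin{remark}
Theorem \ref{ThmMain} determines how the complexity depends on the dimension, but it does not give a practical method. Our exponents are effective and very large: the proof gives $c,c'\le\exp\exp\exp(O(1/\eps))$. This leaves a wide gap with Theorem \ref{ThmSQ}.
\end{remark}

\begin{openquestion}
Can the exponents in Theorem \ref{ThmMain} be taken polynomial in $1/\eps$?
\end{openquestion}

\section{Proofs}\label{SecProofs}

\subsection{Preliminary lemmas on log-concave measures}

The aim of this subsection is Lemma \ref{LemFlat}, which bounds two matrix norms of the cumulant tensors independently of $d$. We use the Brascamp--Lieb inequality \cite{BL} in two forms:
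\begin{itemize}
\item If $\nu=e^{-\varphi}\dd y$ is a probability measure with $\nabla^2\varphi\succ0$, then $\Var_\nu f\le\int\ip{(\nabla^2\varphi)^{-1}\nabla f}{\nabla f}\dd\nu$.
\item If the density of $\nu$ is $e^{-\ip{Bx}x/2}$ times a log-concave function, with $B\succ0$, then $\Var_\nu f\le\int\ip{B^{-1}\nabla f}{\nabla f}\dd\nu$.
\end{itemize}

\begin{lemma}[\cite{Letwin,CK}]\label{LemQuad}
If $X$ is isotropic and log-concave and $A$ is a symmetric matrix, then $\Var\ip{AX}X\le8|A|^2$. Consequently, $|\kappa_3[u]|^2\le8|u|^2$ for all $u\in\R^d$.
\end{lemma}

\paragraph{Proof:} The second claim follows from the first and the Cauchy--Schwarz inequality, because $\ip{\kappa_3[u]}A$ is the covariance of $\ip uX$ and $\ip{AX}X$.

\subparagraph{Step 1: The moment map.} The first claim involves only moments of order at most four. We convolve with a small Gaussian, condition on a large ball and standardize. This allows us to assume that $X$ has density $e^{-V}$ on an open ellipsoid, with $V$ smooth and convex on $\R^d$.

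For such a law, there is a smooth convex function $\varphi$ on $\R^d$ with the following properties (see \cite{CEK}, and \cite[Theorem 1]{KlartagMM} for the bound on the Hessian). The measure $\nu=e^{-\varphi}\dd y$ is a probability measure, $\nabla\varphi$ is a diffeomorphism onto the ellipsoid that pushes $\nu$ forward to the law of $X$, and $H=\nabla^2\varphi$ is positive definite and bounded. We realize $X$ as $\nabla\varphi(y)$ with $y\sim\nu$. As observed in \cite{Fathi}, integration by parts gives, for Lipschitz $\psi$,
\begin{equation}\label{EqStein}
\E[X\psi(X)]=\E[H\nabla\psi(X)].
\end{equation}
In particular, $\E H=I$.

Write $H^{ij}$ for the entries of $H^{-1}$, and set
$$\mathcal Lf=\sum_{i,j}H^{ij}\partial_{ij}f-\ip{\nabla V(\nabla\varphi)}{\nabla f},\qquad\Gamma(f,f')=\ip{H^{-1}\nabla f}{\nabla f'},\qquad\Gamma(f)=\Gamma(f,f).$$
The change of variables formula reads $\log\det H=-\varphi+V(\nabla\varphi)$. Differentiating it once shows that $\int f'\mathcal Lf\dd\nu=-\int\Gamma(f,f')\dd\nu$ for smooth $f,f'$, one of which has compact support. Differentiating it twice gives
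\begin{equation}\label{EqLH}
\mathcal LH=-H+Q+H\,\nabla^2V(\nabla\varphi)\,H,\qquad Q_{ab}=\tr\big(H^{-1}(\partial_aH)H^{-1}(\partial_bH)\big).
\end{equation}

\subparagraph{Step 2: A bound on $H$.} Let $P\succeq0$ be a fixed matrix, $\bar H=P^{1/2}HP^{1/2}$, $s=|\bar H|^2$ and $\mathcal E=\sum_{a,b}\Gamma(\bar H_{ab})$. We show that
\begin{equation}\label{EqHess}
\E s\le2|P|^2.
\end{equation}
We have $\mathcal Ls=2\tr(PHP\,\mathcal LH)+2\mathcal E$. Since $PHP$ and the last term of $\mathcal LH$ in \eqref{EqLH} are positive semidefinite,
$$\mathcal Ls\ge-2s+2\tr(PHPQ)+2\mathcal E.$$
At a given point, choose a basis $(v_a)$ with $H^{-1}=\sum_av_av_a^\top$ and $P=\sum_ap_av_av_a^\top$, and put $t_{abc}=\nabla^3\varphi(v_a,v_b,v_c)$. Then $\tr(PHPQ)=\sum p_a^2t_{abc}^2$ and $\mathcal E=\sum p_ap_bt_{abc}^2$. As $t_{abc}$ is symmetric and $2p_ap_b\le p_a^2+p_b^2$, the first sum is at least the second. Therefore
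\begin{equation}\label{EqLs}
\mathcal Ls\ge-2s+4\mathcal E.
\end{equation}

To integrate \eqref{EqLs}, let $\chi_R=\zeta(\varphi/R)$, where $\zeta$ is smooth, nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\chi_R$ has compact support, and $\mathcal L\varphi=d-\ip{\nabla V(\nabla\varphi)}{\nabla\varphi}$ is bounded. Hence
$$\int\Gamma(\chi_R)\dd\nu\le\frac{\|\zeta'\|_\infty}{R^2}\int|\zeta'(\varphi/R)|\,\Gamma(\varphi)\dd\nu=\frac{\|\zeta'\|_\infty}R\int\chi_R\,\mathcal L\varphi\dd\nu\xrightarrow[R\to\infty]{}0.$$
Also, $s$ is bounded and $\Gamma(s)\le4s\mathcal E$. With $I_R=\int\chi_R^2\mathcal E\dd\nu$, we get from \eqref{EqLs}
$$4I_R-2\E s\le\int\chi_R^2\,\mathcal Ls\dd\nu=-2\int\chi_R\Gamma(\chi_R,s)\dd\nu\le o(1)\sqrt{I_R}.$$
So $I_R$ is bounded, and $2\,\E\mathcal E\le\E s$ in the limit. The Brascamp--Lieb inequality, applied to the entries of $\bar H$, gives $\E s-|P|^2\le\E\mathcal E\le\frac12\E s$. This is \eqref{EqHess}.

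\subparagraph{Step 3: Conclusion.} We use the following inequality of Barthe and Klartag \cite[Proposition 10]{BK}. If $W$ is log-concave and $f$ is locally Lipschitz, with $f(W)$ and $\nabla f(W)$ square integrable and $\E\nabla f(W)=0$, then
$$\Var f(W)\le\sum_{i=1}^d\sup_\psi\big(\E[\partial_if(W)\psi(W)]\big)^2,$$
where $\psi$ ranges over locally Lipschitz, square integrable functions with $\E|\nabla\psi(W)|^2\le1$.

By continuity and a rotation, we may assume that $A$ is diagonal and invertible. Let $P=(A^2)^{1/2}$, $W=P^{1/2}X$ and $f(w)=\sum_i\operatorname{sign}(A_{ii})w_i^2$, so that $f(W)=\ip{AX}X$. By \eqref{EqStein}, $\E[W\psi(W)]=\E[\bar H\nabla\psi(W)]$. Hence the $i$-th supremum is at most $4\,\E\sum_j\bar H_{ij}^2$. Summing over $i$ and using \eqref{EqHess}, we obtain $\Var\ip{AX}X\le8|P|^2=8|A|^2$. \hfill$\square$

\begin{lemma}[cf.\ \cite{SZ}]\label{LemPoly}
For every $m\ge1$, there is $\gamma_m\ge1$, independent of $d$, such that for every log-concave $\mu$ on $\R^d$ with covariance $\Sigma$ and every polynomial $f$ of degree at most $m$,
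$$\Var_\mu f\le\gamma_m\sum_{j=1}^m\Big|(\Sigma^{1/2})^{\otimes j}\int\nabla^jf\dd\mu\Big|^2.$$
\end{lemma}

\paragraph{Proof:} We argue by induction, starting from $\gamma_1=1$. Let $m\ge2$. Both sides depend continuously on finitely many moments, so we may assume that $\mu$ has compact support.

\subparagraph{Step 1: Stochastic localization.} We use the process of Eldan \cite[Section 2]{Eldan}. Let $\mu_t$ be the probability measure proportional to $e^{\ip{c_t}x-\ip{B_tx}x/2}\mu(\mathrm dx)$, with mean $a_t$ and covariance $\Sigma_t$, where $c_0=0$, $B_0=0$ and
$$\mathrm dc_t=\Sigma_t^{-1/2}\dd W_t+\Sigma_t^{-1}a_t\dd t,\qquad\mathrm dB_t=\Sigma_t^{-1}\dd t,$$
for a standard Brownian motion $W$. Write $\E_t$ for integration in $x$ against $\mu_t$, and let $\xi=\Sigma_t^{-1/2}(x-a_t)$, which is isotropic and log-concave under $\mu_t$. It\^o's formula gives, for continuous $\psi$,
\begin{equation}\label{EqIto}
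\mathrm d\E_t\psi=\sum_i\E_t[\xi_i\psi]\dd W_t^i,\qquad\mathrm d\Sigma_t=\Sigma_t^{1/2}\Big(\sum_iT_i\dd W_t^i-I\dd t\Big)\Sigma_t^{1/2},
\end{equation}
where $T_i=\E_t[\xi_i\,\xi\xi^\top]$. By Lemma \ref{LemQuad},
\begin{equation}\label{EqT}
\sum_iT_i^2\preceq8I.
\end{equation}
In particular, $\log\det\Sigma_t$ has bounded drift and diffusion coefficients. Since $\Sigma_t$ is bounded above, $\Sigma_t^{-1}$ cannot blow up in finite time, and the process is defined for all $t\ge0$.

\subparagraph{Step 2: The right-hand side grows slowly.} For $1\le j\le m$, let $R_j=(\Sigma_t^{1/2})^{\otimes j}$ and
$$h_j=R_j\E_t\nabla^jf,\qquad b_{j,i}=R_j\E_t[\xi_i\nabla^jf],\qquad Q_j=|h_j|^2,\qquad Q=\sum_{j=1}^mQ_j.$$
The entries of $R_j\nabla^jf$ are polynomials in $x$ of degree at most $m-1$. Applying the induction hypothesis to each of them, under $\mu_t$, gives
\begin{equation}\label{EqInd}
\sum_i|b_{j,i}|^2\le\E_t\big|R_j\nabla^jf-h_j\big|^2\le\gamma_{m-1}\sum_{l>j}Q_l,
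\end{equation}
where the first step is Bessel's inequality.

Let $T_i^{(p)}$ denote the action of $T_i$ on the $p$-th index of a tensor, and let $U_{j,i}=\sum_{p=1}^jT_i^{(p)}h_j$. By \eqref{EqT}, $\sum_i|U_{j,i}|^2\le8j^2Q_j$. We apply It\^o's formula to $Q_j=\ip{\E_t\nabla^jf}{\Sigma_t^{\otimes j}\E_t\nabla^jf}$. By \eqref{EqIto}, its drift is
$$\sum_i\Big(|b_{j,i}|^2+2\ip{b_{j,i}}{U_{j,i}}+\sum_{p<q}\ip{T_i^{(p)}h_j}{T_i^{(q)}h_j}\Big)-jQ_j.$$
The sum over $p<q$ is at most $\frac12|U_{j,i}|^2$, so this drift is at most $2\sum_i|b_{j,i}|^2+12j^2Q_j$. By \eqref{EqInd}, the drift of $Q$ is at most $LQ$, where $L=2m\gamma_{m-1}+12m^2$. Since $Q$ is bounded,
\begin{equation}\label{EqGron}
\E Q(t)\le e^{Lt}Q(0).
\end{equation}

\subparagraph{Step 3: The left-hand side decays slowly.} The drift of $\Var_{\mu_t}f$ is $-|\E_t[\xi f]|^2\ge-\Var_{\mu_t}f$. Hence $\Var_\mu f\le e^t\,\E\Var_{\mu_t}f$. Operator convexity of the inverse gives $B_t^{-1}\preceq t^{-2}\int_0^t\Sigma_s\dd s$. By the Brascamp--Lieb inequality, and because $\E_t[\nabla f\nabla f^\top]$ is a martingale,
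$$\E\Var_{\mu_t}f\le\frac1{t^2}\int_0^t\E\,\E_t\ip{\Sigma_s\nabla f}{\nabla f}\dd s=\frac1{t^2}\int_0^t\E\,\E_s|\Sigma_s^{1/2}\nabla f|^2\dd s.$$
By \eqref{EqInd} with $j=1$, we have $\E_s|\Sigma_s^{1/2}\nabla f|^2\le\gamma_{m-1}Q(s)$. Taking $t=1/L$ and using \eqref{EqGron}, we obtain the lemma with $\gamma_m=e^2L\gamma_{m-1}$. \hfill$\square$

\begin{lemma}\label{LemFlat}
For every $j\ge3$, there is $K_j$, independent of $d$, such that the cumulant tensors of every isotropic log-concave vector satisfy $\|\kappa_j\|_{(1)}\le K_j$ and $\|\kappa_j\|_{(2)}\le K_j$.
\end{lemma}

\paragraph{Proof:} For $m\ge1$, consider the symmetric tensor of Appell polynomials
$$\mathcal A_m(x)=\nabla_\theta^m\,e^{\ip\theta x-\Lambda(\theta)}\Big|_{\theta=0}.$$
Since $\Lambda$ is finite near $0$, we may differentiate in $\theta$ under expectations. Let $A$ be a symmetric tensor of order $m$ and $f=\ip A{\mathcal A_m}$, a polynomial of degree at most $m$. The expectation of $\nabla_x^le^{\ip\theta x-\Lambda(\theta)}$ at $x=X$ is $\theta^{\otimes l}$. Therefore $\E\nabla^lf(X)=0$ for $0\le l<m$, and $\nabla^mf=m!A$.

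By Lemma \ref{LemPoly}, $\E f(X)^2\le b_m^2|A|^2$, where $b_m=m!\sqrt{\gamma_m}$. As $\E\mathcal A_m(X)=0$, duality gives, for every square integrable $\psi$,
\begin{equation}\label{EqDual}
\big|\E[\psi(X)\mathcal A_m(X)]\big|\le b_m\sqrt{\Var\psi(X)}.
\end{equation}

First take $\psi(x)=\ip ux$. Then $\E[\psi(X)e^{\ip\theta X-\Lambda(\theta)}]=\ip u{\nabla\Lambda(\theta)}$, so $\E[\psi(X)\mathcal A_m(X)]=\kappa_{m+1}[u]$. Thus $\|\kappa_{m+1}\|_{(1)}\le b_m$ for all $m\ge1$.

Next take $\psi(x)=\ip{Ax}x$, where $A$ is now a symmetric matrix. Then
$$\E\big[\psi(X)e^{\ip\theta X-\Lambda(\theta)}\big]=\ip A{\nabla^2\Lambda(\theta)}+\ip{A\nabla\Lambda(\theta)}{\nabla\Lambda(\theta)}.$$
Differentiate $m$ times at $0$. The first term on the right gives $\kappa_{m+2}[A]$. Let $F_a$ be $\kappa_{a+1}$ written as a $d\times d^a$ matrix, so that $\|F_a\|_\op\le b_a$. By the Leibniz rule and $\nabla\Lambda(0)=0$, the second term gives, for each $1\le a<m$, a sum of $\binom ma$ tensors that equal $F_a^\top AF_{m-a}$ up to a permutation of the indices. Each of them has Euclidean norm at most $b_ab_{m-a}|A|$. By \eqref{EqDual} and Lemma \ref{LemQuad},
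$$|\kappa_{m+2}[A]|\le\Big(\sqrt8\,b_m+\sum_{a=1}^{m-1}\binom mab_ab_{m-a}\Big)|A|.$$
Since $\kappa_{m+2}$ vanishes on antisymmetric matrices, this bounds $\|\kappa_{m+2}\|_{(2)}$. \hfill$\square$

\subsection{Preliminary lemmas on projections and coverings}

Let $\mathcal Y$ be the class of real log-concave random variables with mean in $[-1,1]$ and variance in $[1/2,2]$. A real log-concave variable with variance $\sigma^2$ has density at most $1/\sigma$ and satisfies $\PP[|Y-\E Y|>t\sigma]\le e^{1-t}$; see \cite[Section 5]{LV}. So, on $\mathcal Y$, densities are at most $\sqrt2$ and $\E e^{|Y|/2}$ is bounded by an absolute constant.

\begin{lemma}\label{LemMoments}
For every $\eps>0$, there are $k\ge3$ and $\delta_0\in(0,1]$ such that $\dK(Y,Y')\le\eps$ whenever $Y,Y'\in\mathcal Y$ and their cumulants of orders $1,\dots,k$ differ by at most $\delta_0$.
\end{lemma}

\paragraph{Proof:} Let $r=1/8$ and let $\psi$ be the difference of the two characteristic functions. It is holomorphic, and bounded by an absolute constant $A$, on the strip $|\operatorname{Im}z|<4r$. Its $j$-th Taylor coefficient at $0$ is therefore at most $A(4r)^{-j}$ in modulus.

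The moments of order at most $k$ are fixed polynomials in the first $k$ cumulants, which are bounded on $\mathcal Y$. Hence these moments differ by at most $A_k\delta_0$, with $A_k$ depending only on $k$. It follows that $|\psi|\le e^rA_k\delta_0+A4^{-k}$ on the disc $|z|\le r$. Given $\eta\in(0,1)$, we can choose $k$, and then $\delta_0$, so that this is at most $A\eta$.

Suppose that $|\psi|\le A\eta'$ on the disc of radius $r$ around a real point $t$. By Hadamard's three circles theorem, $|\psi|\le A\sqrt{\eta'}$ on the concentric disc of radius $2r$, which contains the discs of radius $r$ around $t\pm r$. By induction,
$$\sup_{[-T,T]}|\psi|\le A\,\eta^{2^{-\lceil T/r\rceil}}.$$
Moreover, $|\psi(t)|\le A'|t|$ for real $t$, with $A'$ an absolute constant. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} gives
$$\dK(Y,Y')\le\frac1\pi\int_{-T}^T\frac{|\psi(t)|}{|t|}\dd t+\frac{24\sqrt2}{\pi T}\le\frac4\pi\Big(A'T\sup_{[-T,T]}|\psi|\Big)^{1/2}+\frac{11}T.$$
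It remains to take $T=22/\eps$ and then $\eta$ small enough. \hfill$\square$

\medskip
The next lemma is stated for arbitrary tensors, because we apply it both to the population cumulants and to the empirical ones.

\begin{lemma}\label{LemNorm}
Let $k\ge3$, $K\ge1$ and $\delta,\beta\in(0,1)$. For $3\le j\le k$, let $T_j$ be a symmetric tensor of order $j$ with $\|T_j\|_{(1)}\le K$ and $\|T_j\|_{(2)}\le K$. Set $N(z)=\max_j\|T_j[z]\|_{(1)}$, $t_0=2K\sqrt{k\log d}$ and $\lambda=t_0/\delta$.
\begin{enumerate}
\item[(a)] $N(z)\le K|z|$ for all $z$, and $|\ip{T_j}{u^{\otimes j}-v^{\otimes j}}|\le kN(u-v)$ for all $u,v\in\B$.
\item[(b)] $\PP[N(g)\ge t_0]\le d^{-k}$.
\item[(c)] Let $g_1,\dots,g_M$ be independent copies of $g$, where $M\ge2d^{2kK^2/\delta^2}(d\log(3K/\delta)+\log(1/\beta))$. With probability at least $1-\beta$, every $u\in\B$ satisfies $N(u-g_i/\lambda)\le2\delta$ for some $i$.
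\item[(d)] There is $d_0=d_0(k,K,\delta)$ such that, if $d\ge d_0$, every $u\in\R^d$ is orthogonal to a unit vector $\omega$ with $N(\omega)\le\delta$.
\end{enumerate}
\end{lemma}

\paragraph{Proof:} (a) We have $\|T_j[z]\|_{(1)}\le|T_j[z]|\le K|z|$. By symmetry of $T_j$,
$$\ip{T_j}{u^{\otimes j}-v^{\otimes j}}=\sum_{l=0}^{j-1}\ip{T_j[u-v]}{u^{\otimes l}\otimes v^{\otimes(j-1-l)}},$$
and each term is at most $N(u-v)$ in absolute value.

(b) Let $(e_i)$ be the standard basis, and write $T_j[e_i]$ as a $d\times d^{j-2}$ matrix $F_i$. For $y\in\R^d$ and a tensor $A$ of order $j-2$,
$$\sum_i|F_i^\top y|^2=|T_j[y]|^2\le K^2|y|^2,\qquad\sum_i|F_iA|^2=|T_j[A]|^2\le K^2|A|^2.$$
The second bound uses $\|T_j\|_{(j-2)}=\|T_j\|_{(2)}$. So $\sum_iF_iF_i^\top$ and $\sum_iF_i^\top F_i$ both have operator norm at most $K^2$. The tail bound for matrix Gaussian series \cite[Theorem 4.1.1]{Tropp} gives
$$\PP\big[\|T_j[g]\|_{(1)}\ge t\big]=\PP\Big[\Big\|\sum_i\ip g{e_i}F_i\Big\|_\op\ge t\Big]\le(d+d^{j-2})\,e^{-t^2/(2K^2)}.$$
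Since $\sum_{j=3}^k(d+d^{j-2})\le4d^{k-2}\le d^k$, a union bound with $t=t_0$ proves (b).

(c) The set $E=\{z:N(z)\le t_0\}$ is symmetric and has Gaussian measure at least $1/2$. For $v\in\B$,
$$\PP[N(g/\lambda-v)\le\delta]=\PP[g-\lambda v\in E]=e^{-\lambda^2|v|^2/2}\,\E\big[\mathbf 1_E(g)\cosh(\lambda\ip vg)\big]\ge\tfrac12e^{-\lambda^2/2}=\tfrac12d^{-2kK^2/\delta^2}.$$
Take a Euclidean $(\delta/K)$-net of $\B$ with at most $(3K/\delta)^d$ points. By a union bound, with probability at least $1-\beta$, each of its points is within $N$-distance $\delta$ of some $g_i/\lambda$. By (a), each $u\in\B$ is within $N$-distance $\delta$ of the net.

(d) Let $e$ be a unit vector with $u\in\R e$, and let $g'=g-\ip geE_e$, where $E_e=e$. For large $d$, the events $N(g)\le t_0$, $|\ip ge|\le3$ and $|g'|\ge\sqrt d/2$ have probabilities at least $7/8$, $8/9$ and $1/2$, so they can occur together. Then $\omega=g'/|g'|$ is orthogonal to $u$ and $N(\omega)\le2(t_0+3K)/\sqrt d$. This is at most $\delta$ for large $d$. \hfill$\square$

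\subsection{Proofs of the main theorems}

\paragraph{Proof of Lemma \ref{LemCells}:} Let $u$ be a unit vector, and choose $i$ with $u\in C_i$. By strict convexity of the ball, $u_\pm=u$. Hence
$$S_i(h_{C_i}(x))\le S_i(\ip ux)\le\PP[\ip uX\ge\ip ux]+\eta.$$
Taking the infimum over $u$ gives $\min_iS_i(h_{C_i}(x))\le D_\mu(x)+\eta$.

Conversely, fix $i$ and let $u\in C_i$ satisfy $\ip ux=h_{C_i}(x)$. One of the vectors $u_\pm$, say $u_+$, satisfies $\ip{u_+}x\ge\ip ux$. Therefore
$$S_i(h_{C_i}(x))\ge S_i(\ip{u_+}x)\ge\PP[\ip{u_+}X\ge\ip{u_+}x]-\eta\ge D_\mu(x)-\eta.\eqno\square$$

\paragraph{Proof of Theorem \ref{ThmStructure}:} Take $k$ and $\delta_0$ from Lemma \ref{LemMoments}, and set $\delta=\delta_0/k$ and $K=\max(1,K_3,\dots,K_k)$. By Lemma \ref{LemFlat}, we may apply Lemma \ref{LemNorm} with $T_j=\kappa_j$. This gives (ii).

All the variables $Y_u$ are log-concave, with mean $0$ and variance $1$. If $N(u-v)\le\delta$, then by Lemma \ref{LemNorm}(a), the cumulants of $Y_u$ and $Y_v$ up to order $k$ differ by at most $\delta_0$. So (i) follows from Lemma \ref{LemMoments}.

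Finally, apply Lemma \ref{LemNorm}(c) with $\delta/4$ in place of $\delta$ and $\beta=1/2$. We obtain at most $d^c$ points $z_i$ such that the convex sets $\{u\in\B:N(u-z_i)\le\delta/2\}$ cover $\B$. Together with (i), this proves (iii). \hfill$\square$

\paragraph{Proof of Theorem \ref{ThmMain}:} Let $\eps_1=\eps/20$, and take $k$ and $\delta_0$ from Lemma \ref{LemMoments} at accuracy $\eps_1$. Set
$$\delta=\frac{\delta_0}{8k},\qquad K=1+2^{k/2}\max_{3\le j\le k}K_j,$$
and take $d_0$ from Lemma \ref{LemNorm}(d). Since $d\ge2$, constants that depend only on $\eps$ can be absorbed in powers of $d$.

\subparagraph{Step 1: The good event.} We list five events. If $c$ is large enough, each of them has probability at least $1-\beta/5$ given the previous ones.

For an isotropic log-concave vector, the empirical mean and covariance matrix have mean squared Euclidean error $O(d^2/n)$. By affine equivariance and Markov's inequality, we may thus assume that the standardized vector, again denoted by $X$, satisfies
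\begin{equation}\label{EqNear}
|\E X|\le\delta,\qquad\|\operatorname{Cov}X-I\|_\op\le\delta.
\end{equation}
This is the first event. The depth is affine invariant, so we work in the new coordinates. By \eqref{EqNear}, $Y_u\in\mathcal Y$ for all $u\in\B$.

The coordinates of $X$ belong to $\mathcal Y$. By H\"older's inequality, each monomial in $X$ of degree at most $k$ has second moment bounded in terms of $k$. There are at most $d^{k+1}$ such monomials, and each entry of $\kappa_j$ is a fixed polynomial in their expectations. By Chebyshev's inequality and a union bound, a sample of size $O(d^{3k+1}/\beta)$ estimates every entry within $\delta d^{-k}$. This gives the second event:
\begin{equation}\label{EqCum}
|\hat\kappa_j-\kappa_j|\le\delta,\qquad3\le j\le k.
\end{equation}
For $j\ge3$, the tensor $\kappa_j$ is the image under $((\operatorname{Cov}X)^{1/2})^{\otimes j}$ of a cumulant tensor of an isotropic log-concave vector. By Lemma \ref{LemFlat}, \eqref{EqNear} and \eqref{EqCum}, both $\|\hat\kappa_j\|_{(1)}$ and $\|\hat\kappa_j\|_{(2)}$ are at most $K$. So Lemma \ref{LemNorm} applies to $\hat N$.

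The third and fourth events are needed only if $d\ge d_0$. They are the conclusion of Lemma \ref{LemNorm}(c), and the bound $\max_i|g_i|^2\le5dM/\beta$, which follows from Markov's inequality.

The fifth event is
\begin{equation}\label{EqDKW}
\max_{i\le M}\sup_t\big|\hat S_i(t)-\PP[Y_{w_i}\ge t]\big|\le\eps_1,
\end{equation}
where the $w_i$ are regarded as fixed. By the Dvoretzky--Kiefer--Wolfowitz inequality, it fails with probability at most $2Me^{-2n\eps_1^2}$. From now on, we assume that all five events hold.

\subparagraph{Step 2: Accuracy.} We check the hypotheses of Lemma \ref{LemCells}.

Suppose that $d\ge d_0$. For $u\in\B$, there is $i$ with $\hat N(u-g_i/\lambda)\le2\delta$. Then $\hat N(w_i-g_i/\lambda)\le3\delta$ by the choice of $w_i$, so $u\in C_i$. Thus the cells cover $\B$. Now let $i$ be arbitrary and $u\in C_i$. Take $\omega$ from Lemma \ref{LemNorm}(d) and put $u_\pm=u\pm\sqrt{1-|u|^2}\,\omega$. These are unit vectors with midpoint $u$, and
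\begin{equation}\label{EqPM}
\hat N(u_\pm-w_i)\le6\delta.
\end{equation}

If $d<d_0$, the cells cover $\Sph$ by construction. For $u\in C_i$, define $u_\pm$ by the same formula, with any unit vector $\omega$ orthogonal to $u$. Since $|u|\ge1-\rho$, we have $|u_\pm-w_i|\le\rho+\sqrt{2\rho}\le\delta/K$. So \eqref{EqPM} holds again.

By \eqref{EqNear}, the first two cumulants of $Y_{u_\pm}=\ip{u_\pm}X$ and $Y_{w_i}$ differ by at most $2\delta$. By \eqref{EqCum}, \eqref{EqPM} and Lemma \ref{LemNorm}(a), those of orders $3,\dots,k$ differ by at most $6k\delta+2\delta\le\delta_0$. Hence $\dK(Y_{u_\pm},Y_{w_i})\le\eps_1$. In view of \eqref{EqDKW}, Lemma \ref{LemCells} applies with $S_i=\hat S_i$ and $\eta=2\eps_1$. It gives
\begin{equation}\label{EqAcc}
\sup_x|\tilde D(x)-D_\mu(x)|\le2\eps_1,
\end{equation}
which proves (i).

\subparagraph{Step 3: Complexity.} The number $M$ of cells and the size of the tensors are polynomial in $d/\beta$. The seminorm $\hat N$ is $K$-Lipschitz, and it is a maximum of operator norms of explicit matrices of polynomial size. Each $C_i$ lies in $\B$ and contains the ball of radius $\rho/2$ around $(1-\rho/2)w_i$, where $\rho=(\delta/(3K))^2$. Therefore the ellipsoid method \cite{GLS} computes $w_i$ in polynomial time. It also computes $h_{C_i}(x)$ in polynomial time, with an approximate maximizer, to any fixed additive accuracy when $|x|$ is bounded.

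The function $t\mapsto\PP[Y_{w_i}\ge t]$ is $\sqrt2$-Lipschitz. By \eqref{EqDKW},
\begin{equation}\label{EqLip}
|\hat S_i(t)-\hat S_i(t')|\le4\eps_1\qquad\text{whenever }|t-t'|\le\eps_1.
\end{equation}
So computing each $h_{C_i}(x)$ within $\eps_1$ gives $\tilde D(x)$ within $4\eps_1$. If $|x|\ge1+\sqrt{2/\eps_1}$, then $D_\mu(x)\le\eps_1$ by Chebyshev's inequality. In that case $\tilde D(x)\le3\eps_1$, and we return $0$. This proves (ii).

Convexity of $\tilde G_\alpha$ is clear from \eqref{EqLevel}. A bound on a Euclidean norm or on an operator norm is a linear matrix inequality. Hence each $C_i$ is a spectrahedron of polynomial size, and it is strictly feasible at $(1-\rho/2)w_i$. By semidefinite duality, $h_{C_i}(x)\le\hat q_i(\alpha)$ holds if and only if there is a positive semidefinite matrix of the same size that satisfies certain affine constraints jointly with $x$. Combining these conditions for all $i$ proves (iii).

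\subparagraph{Step 4: A deep point.} For each positive multiple $\alpha\le1$ of $\eps_1$, minimize the convex $1$-Lipschitz function
$$\Psi_\alpha(x)=\max_i\big(h_{C_i}(x)-\hat q_i(\alpha)\big)$$
on $4\B$ up to an error $\eps_1$, and call the result $x_\alpha$. Evaluate each $\tilde D(x_\alpha)$ within $4\eps_1$, and let $\tilde x$ be the point with the largest computed value. This takes polynomial time.

Let $x^*$ have depth $\alpha^*\ge1/e$. By Chebyshev's inequality, $|x^*|\le1+\sqrt{2e}<4$. Let $\alpha$ be the largest multiple of $\eps_1$ not exceeding $\alpha^*-2\eps_1$. By \eqref{EqAcc}, $\Psi_\alpha(x^*)\le0$, so $\Psi_\alpha(x_\alpha)\le\eps_1$. By \eqref{EqLip}, $\tilde D(x_\alpha)\ge\alpha-4\eps_1\ge\alpha^*-7\eps_1$. It follows that $\tilde D(\tilde x)\ge\alpha^*-15\eps_1$ and $D_\mu(\tilde x)\ge\alpha^*-17\eps_1$. This proves (iv). \hfill$\square$

\paragraph{Proof of Corollary \ref{CorHaus}:} The function $D_\mu$ is log-concave, as an infimum of log-concave functions. Let $x^*$ have depth $\alpha^*$, and define $t\in(0,1)$ by $(\alpha^*)^{1-t}(\alpha-\eps)^t=\alpha+\eps$. Then $x^*+t(G_{\alpha-\eps}-x^*)\subseteq G_{\alpha+\eps}$. Using $\alpha-\eps\ge a/2$, $\alpha^*-\alpha\ge a$ and $\alpha^*\le1/2$, we find
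$$1-t=\frac{\log\big((\alpha+\eps)/(\alpha-\eps)\big)}{\log\big(\alpha^*/(\alpha-\eps)\big)}\le\frac{4\eps/a}{2a}=\frac{2\eps}{a^2}.$$
By Chebyshev's inequality, $G_{\alpha-\eps}$ lies in the ball of radius $(2\|\Sigma\|_\op/a)^{1/2}$ around the mean of $\mu$. Both $\tilde G_\alpha$ and $G_\alpha$ lie between $G_{\alpha+\eps}$ and $G_{\alpha-\eps}$. So their Hausdorff distance is at most
$$(1-t)\operatorname{diam}G_{\alpha-\eps}\le4\sqrt2\,a^{-5/2}\|\Sigma\|_\op^{1/2}\eps.\eqno\square$$

\paragraph{Proof of Theorem \ref{ThmSQ}:} Let $\phi$ be the standard normal density and $\lambda=10\sqrt m$.

\subparagraph{Step 1: A log-concave law that matches $2m$ Gaussian moments.} Let $\ell_1,\dots,\ell_m$ be the Lagrange basis polynomials for the nodes $1,\dots,m$. Set
$$c_i=\frac\lambda{\sqrt i}\,e^{(i-\lambda^2)/2}\ell_i(\lambda^2),\qquad h(t)=\frac1{10\lambda^2}\Big(\sin(\lambda t)-\sum_{i=1}^mc_i\sin(\sqrt i\,t)\Big).$$
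The Hermite polynomials satisfy $\E[\sin(sZ)\mathrm{He}_{2j+1}(Z)]=(-1)^js^{2j+1}e^{-s^2/2}$. Moreover, $\sum_i\ell_i(\lambda^2)i^j=\lambda^{2j}$ for $0\le j<m$. Since $h$ is odd, it is therefore orthogonal in $L^2(\phi)$ to all polynomials of degree at most $2m$.

Next,
$$\sum_i|\ell_i(\lambda^2)|\le\sum_i\frac{\lambda^{2(m-1)}}{(i-1)!\,(m-i)!}=\frac{(2\lambda^2)^{m-1}}{(m-1)!}\le8^me^{\lambda^2/4}.$$
This gives $\sum_i|c_i|\le\lambda e^{-22m}\le0.01/\lambda$. Hence $|h|\le0.002$ and $|h''|\le0.2$. In particular $(\log(1+h))''<1$, so $(1+h)\phi$ is a log-concave density with mean $0$ and variance $1$.

Two integrations by parts and the bound $\int_0^\infty|\phi''|\le1/2$ give
$$\int_0^\infty\sin(\lambda t)\phi(t)\dd t\ge\frac{\phi(0)}\lambda-\frac1{2\lambda^2}\ge\frac{0.34}\lambda.$$
Therefore $\int_0^\infty h\phi\ge0.03\lambda^{-3}=3\cdot10^{-5}m^{-3/2}$.

For $v\in\Sph$, let $\mu_v$ have density $1+h_v$ with respect to the standard Gaussian measure $\mu_0$, where $h_v(x)=h(\ip vx)$. This measure is isotropic and log-concave. The halfspace $\{x:\ip vx\le0\}$ shows that
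\begin{equation}\label{EqGap}
D_{\mu_v}(0)\le\tfrac12-3\cdot10^{-5}m^{-3/2},\qquad\text{whereas }D_{\mu_0}(0)=\tfrac12.
\end{equation}

\subparagraph{Step 2: Queries reveal few directions.} By Hoeffding's inequality for random sign vectors, there is a set $V\subseteq\Sph$ of $\lfloor e^{\sqrt d/4}\rfloor$ points with $|\ip vw|\le d^{-1/4}$ for all distinct $v,w\in V$. Let $\tau=d^{-m/4}$. Expanding $h$ in Hermite polynomials, we get, for such $v$ and $w$,
$$\Big|\int h_vh_w\dd\mu_0\Big|\le|\ip vw|^{2m+1}\int h^2\phi\le d^{-(2m+1)/4}\le\frac{\tau^2}2.$$
Fix a query $\psi$, and let $J$ be the set of $v\in V$ with $\int\psi h_v\dd\mu_0>\tau$. By the Cauchy--Schwarz inequality,
$$(\#J)^2\tau^2\le\int\Big(\sum_{v\in J}h_v\Big)^2\dd\mu_0\le\#J+(\#J)^2\frac{\tau^2}2,$$
so $\#J\le2/\tau^2$. The same holds for $-\psi$. Thus $\int\psi\dd\mu_0$ is an admissible answer for all but at most $4/\tau^2$ of the measures $\mu_v$, $v\in V$.

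Suppose that the algorithm always makes fewer than $\tau^2\#V/16$ queries. Let the oracle answer $\int\psi\dd\mu_0$ whenever this is admissible. For each value of the internal randomness, the algorithm then behaves on $\mu_v$ exactly as on $\mu_0$, for more than three quarters of the points $v\in V$. On $\mu_0$, its output is at least $\frac12-10^{-5}m^{-3/2}$ with probability at least $2/3$. So, for some $v\in V$, the same happens on $\mu_v$ with probability at least $2/3-1/4>1/3$. By \eqref{EqGap}, this contradicts the assumed accuracy. \hfill$\square$

\end{document}
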